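\documentclass[12pt,journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof: }}{\hfill$\blacksquare$\medskip\par}

\newcommand{\Flip}{\mathsf{Flip}}
\newcommand{\Sweep}{\mathsf{Sweep}}
\newcommand{\Pass}{\mathsf{Pass}}
\newcommand{\cC}{\mathcal{C}}

\title{The Multi-Room Light Switch Problem \\ with Three States per Room}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider $n$ prisoners who are led by an adversarial warden into $r$ indistinguishable rooms, each containing a switch with $q$ states. The switches are the only means of communication, and some prisoner must eventually declare, without error, that every prisoner has visited every room. Kane and Kominers showed that four states suffice and asked whether three do. This was known only for $r\le 2$, for $n\le 4$, and for $n=5$ with $r\neq 3$. We give a three-state strategy for all $n$ and $r$ and every known initial configuration. Together with known impossibility results, this shows that the minimum number of states is exactly three whenever $n,r\ge 2$. The strategy maintains a common clock among the waiting prisoners, and transfers control with a signal that looks like the first half of a clock tick. By encoding messages in the value of this clock, we show that only one prisoner needs to know $n$ and $r$. We then consider symmetric strategies, which exist only when $n$ and $r$ are coprime, and for which the best known number of states grew with $\min(n,r)$. We show that four states suffice for every coprime pair, and even allow all prisoners to exchange arbitrary inputs. Hence, two binary switches per room are necessary and sufficient in the symmetric case.
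\end{abstract}

\section{Introduction} \label{sect_introduction}

We consider a group of $n$ prisoners who communicate only through switches placed in $r$ identical rooms. A warden leads the prisoners into the rooms one at a time, in any order he likes, subject to the promise that every prisoner enters every room infinitely often. Each switch has $q$ states. A prisoner can read and reset the switch in the room he enters, but he cannot tell which room it is or how much time has passed. The prisoners win if one of them eventually declares, correctly, that all of them have visited all of the rooms. In the language of distributed computing, asynchronous processes share $r$ anonymous read-modify-write registers, and the scheduler chooses both the process and the register at each step. The basic question is how small the registers can be.

This question has been studied for a single room \cite{fmrt,winkler} and for several rooms \cite{kk,hrw}. Reference \cite{fmrt} introduces the single-room version for identical processes as the wakeup problem, and solves it with two bits. If the prisoners may take different roles, one bit is enough; this is the familiar light bulb puzzle \cite{winkler}. Kane and Kominers \cite{kk} analyze the version with several rooms. They show that the prisoners lose if the initial configuration is unknown. For a known configuration, they show that four states always suffice and that two states do not suffice for $r\ge 3$. They solve the cases $n=2$ and $r=2$ with three states, and ask whether three states suffice in general. Haslegrave, Russell and Walters \cite{hrw} rule out two states for $r=2$, and give three-state strategies for $n\le 4$ and for $n=5$ with $r\neq 3$. This leaves the question open for $(n,r)=(5,3)$ and for all $n\ge 6$, $r\ge 3$. Reference \cite{hrw} also considers symmetric strategies, in which all prisoners run the same program, and shows that they can win if and only if $\gcd(n,r)=1$. That construction uses $2n+4$ states when $r>n$, and a number of states that depends on $r$ when $n>r$.

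The difficulty with three states is that all of them appear to be needed before any counting is done. A prisoner who is working through the rooms uses two states to separate the rooms he has visited from the rest. The prisoners who are waiting for their turn must ignore these two states, and so they have to be woken by the third. Nothing is then left for recording how many prisoners have finished. The four-state strategy of \cite{kk} spends its extra state on this count. The symmetric case adds a further difficulty: a leader has to be chosen first, and the prisoners who lose this contest must remain available without disturbing those who are still in it.

In this paper, we show that three states suffice for all $n$ and $r$. We first use cyclic sweeps through the rooms, which appear in a weaker three-state protocol in \cite{kk}, to give the waiting prisoners a common clock. Each of them acknowledges each sweep twice. Between his two acknowledgments, a prisoner knows that a sweep would involve only two specified states, so the third state is free to carry a different meaning. We use it to pass control to exactly one prisoner without disturbing the clocks of the others. The number of finished prisoners is then simply the value of the clock. Next, we encode arbitrary messages in this value. Finally, we elect a leader among identical prisoners with four states, and reuse three of these states to run the clock. This replaces the growing bound of \cite{hrw} for symmetric strategies by the constant four.

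\section{Problem Model} \label{sect_model}

There are $n\ge 2$ prisoners and $r\ge 2$ rooms, and each room is in one of $q$ states. A \emph{schedule} is an infinite sequence of visits, each specified by a prisoner and a room. It is \emph{valid} if each of the $nr$ possible visits occurs infinitely often. During a visit, the prisoner sees the state of the room, may replace it with a different state, and may declare. We call a change of state a \emph{flip}. The action of a prisoner is a deterministic function of the sequence of states he has seen. The initial configuration is known, and unless stated otherwise it is \emph{uniform}, i.e., all rooms start in the same state.

A strategy is \emph{winning} if, under every valid schedule, some prisoner declares, and nobody declares before every prisoner has visited every room. It is \emph{symmetric} if all prisoners use the same function. We denote by $q^*(n,r)$ the least $q$ for which a winning strategy exists from the uniform configuration. We denote by $q^*_{sym}(n,r)$ the same quantity for symmetric strategies, and set it to $\infty$ if there is no such $q$.

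We use two known results, and only for converse statements:
\begin{itemize}
\item[(K1)] If $q=2$, $n\ge 2$ and $r\ge 2$, there is no winning strategy. This is due to \cite{kk} for $r\ge 3$ (see also \cite[Sec.~1]{hrw}), and is \cite[Thm.~1]{hrw} for $r=2$.
\item[(K2)] If $\gcd(n,r)>1$, there is no symmetric winning strategy from the uniform configuration for any $q$ \cite[Thm.~2]{hrw}.
\end{itemize}

Following \cite{kk}, we write $\Flip(x,y)$ for the instruction to wait until entering a room in state $x$, and then change it to $y$. A prisoner makes at most one flip per visit, and ignores any room to which his current instruction does not apply. We say that a flip is \emph{enabled} if some prisoner would make it on being led into a suitable room.

In our strategies, a visit without a flip does not advance the prisoner's program, except for the final output in Theorem~\ref{thm_gossip}. An enabled flip therefore stays enabled until some flip occurs. Hence, under a valid schedule, \emph{whenever a flip is enabled, some flip eventually occurs}. We prove termination by combining this fact with a bound on the number of flips.

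\section{A Common Clock with Three States} \label{sect_clock}

In this section, we show how one prisoner can visit all rooms while advancing a counter that the waiting prisoners also hold.

\subsection{Counting Opposing Flips} \label{sub_counting}

A prisoner cannot observe directly that the others have acted. He can, however, infer it from having made more flips in one direction than the rooms alone would allow. This argument is used in \cite{kk}, and we state it in the form that we need.

\begin{lemma} \label{lem_count}
Let $x\neq y$ be two states. Suppose that at some moment $\ell$ rooms are in state $y$ and the rest are in state $x$, and that prisoner $P$ is about to execute $\Flip(x,y)$ a total of $r-\ell+B$ times. Suppose that the other prisoners have $B$ instructions $\Flip(y,x)$ left in total, and can make no other flip as long as every room is in state $x$ or $y$. Then $P$ finishes under every valid schedule. When he does, all $B$ instructions have been executed, every room is in state $y$, and $P$ has visited every room that started in state $x$.
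\end{lemma}

\begin{Proof}
Until $P$ finishes, every room stays in state $x$ or $y$. If $P$ has made $i$ flips and the others have made $j\le B$ flips, the number of rooms in state $y$ is
\begin{align} \label{eqn_count}
\ell+i-j\le r.
\end{align}
Let $i<r-\ell+B$. If some room is in state $x$, a flip by $P$ is enabled. Otherwise, equality holds in (\ref{eqn_count}), which gives $j<B$, and a flip by another prisoner is enabled. The number of flips is bounded, so $P$ finishes. At that moment $i=r-\ell+B$, and (\ref{eqn_count}) gives $j\ge B$. Thus $j=B$, and equality holds in (\ref{eqn_count}). The last claim follows since only $P$ writes $y$.
\end{Proof}

\subsection{Sweeps} \label{sub_sweep}

We identify the three states with the residues modulo 3. Each prisoner is a \emph{follower}, is \emph{active}, or is \emph{retired}. Retired prisoners make no flips. Each follower and each active prisoner holds an integer $t$, called his \emph{clock}. Expressions such as $t+1$ are reduced modulo 3 when they denote the state of a room. A follower runs the following program:
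\begin{itemize}
\item[F1.] Execute $\Flip(t+1,t)$.
\item[F2.] Wait for a room in state $t+1$ or $t+2$, and flip it to $t$. If it was in state $t+1$, increase $t$ by one and go to F1. If it was in state $t+2$, become active and keep the value of $t$.
\end{itemize}
An active prisoner uses two routines:
\begin{itemize}
\item $\Sweep(m)$: Execute $\Flip(t,t+1)$ a total of $r+2m$ times, and then increase $t$ by one.
\item $\Pass$: Execute $\Flip(t,t+2)$, then execute $\Flip(t,t+1)$, and retire.
\end{itemize}

We say that the system is in configuration $\cC(t,m)$ if all of the following hold:
\begin{itemize}
\item every room is in state $t$;
\item exactly one prisoner is active, his clock is $t$, and he is about to start a routine;
\item there are exactly $m$ followers, each at F1 with clock $t$;
\item all other prisoners are retired.
\end{itemize}
The next lemma shows that a sweep advances all clocks together.

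\begin{lemma} \label{lem_sweep}
Let $m\ge 0$. If the active prisoner starts $\Sweep(m)$ in $\cC(t,m)$, then under every valid schedule the system reaches $\cC(t+1,m)$ after exactly $r+4m$ flips. The same prisoner is active, and he has visited every room during the sweep.
\end{lemma}

\begin{Proof}
As long as every room is in state $t$ or $t+1$, a follower at F2 with clock $t$ cannot take the second branch. Therefore, each follower executes $\Flip(t+1,t)$ twice and then returns to F1 with clock $t+1$. There he waits for state $t+2$, and makes no further flip. We apply Lemma~\ref{lem_count} with $x=t$, $y=t+1$, $\ell=0$ and $B=2m$. The active prisoner finishes, having visited every room. At his last flip, every room is in state $t+1$ and every follower has made both of his flips. This is $\cC(t+1,m)$, and the number of flips is $(r+2m)+2m$.
\end{Proof}

\section{Winning Strategies with Three States} \label{sect_three}

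A sweep certifies the visits of one prisoner. In this section, we show how the active role can be passed on, and use this to determine $q^*(n,r)$.

\subsection{Passing Control} \label{sub_pass}

The routine $\Pass$ leaves one room in state $t+2$, which we call the \emph{marker}, and then one room in state $t+1$, which we call the \emph{token}. The follower who takes the token does not yet know whether a sweep or a pass is under way. He finds out at F2. In a sweep there is no marker, and he is supplied with a second room in state $t+1$. In a pass there is no second such room, and the marker waits for him. The other followers see no flip that concerns them. A related test, in which a prisoner who has taken one token branches on whether he meets another, is used in \cite{hrw} to separate the last two of five prisoners.

\begin{lemma} \label{lem_pass}
Let $m\ge 1$. If the active prisoner starts $\Pass$ in $\cC(t,m)$, then under every valid schedule the system reaches $\cC(t,m-1)$ after exactly four flips. The previously active prisoner is retired, and one of the followers is active.
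\end{lemma}

\begin{Proof}
We list the enabled flips at each step.

Initially, no room is in state $t+1$, so only the active prisoner can flip. He creates the marker. Followers at F1 ignore it, so again only he can flip. Since $r\ge 2$, a room in state $t$ remains. He turns such a room into the token and retires.

The only enabled flips are now those of a follower taking the token. Some follower $P$ does so, returns that room to state $t$, and moves to F2. No room is in state $t+1$ any longer, so the other $m-1$ followers cannot leave F1. The only enabled flip is that of $P$ at the marker. He returns the marker to state $t$ and becomes active with clock $t$.

Every room is now in state $t$, and the other followers have made no flip. This is $\cC(t,m-1)$.
\end{Proof}

\subsection{The Minimum Number of States} \label{sub_minimum}

A sweep advances the clock and a pass preserves it. If the two alternate, a newly active prisoner can read from his clock how many prisoners came before him. This leads to our main result.

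\begin{theorem} \label{thm_three}
For all $n\ge 2$ and $r\ge 2$,
\begin{align}
q^*(n,r)=3.
\end{align}
Moreover, there is a three-state winning strategy that makes exactly $nr+2(n-1)(n+2)$ flips under every valid schedule.
\end{theorem}

\begin{Proof}
The converse is (K1).

For achievability, let all rooms start in state 0. One designated prisoner, the \emph{leader}, starts active with clock 0. The others start at F1 with clock 0. A prisoner who becomes active with clock $k$, including the leader with $k=0$, sets $m=n-1-k$ and runs $\Sweep(m)$. He then declares if $m=0$, and runs $\Pass$ otherwise.

We claim that for each $k=0,\ldots,n-1$, the system reaches $\cC(k,n-1-k)$ with a newly active prisoner, that each of the $k$ retired prisoners has then visited every room, and that nobody has yet declared. This holds initially for $k=0$. Suppose that it holds for some $k<n-1$, and let $m=n-1-k\ge 1$. By Lemma~\ref{lem_sweep}, the active prisoner visits every room and the system reaches $\cC(k+1,m)$. By Lemma~\ref{lem_pass}, he retires and the system reaches $\cC(k+1,m-1)$. This proves the claim for $k+1$.

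For $k=n-1$, all prisoners other than the active one are retired and have visited every room. By Lemma~\ref{lem_sweep}, the active prisoner completes $\Sweep(0)$ and visits every room. His declaration is therefore correct, and it is the only one. The total number of flips is
\begin{align}
\sum_{m=0}^{n-1}(r+4m)+4(n-1)=nr+2(n-1)(n+2).
\end{align}
\end{Proof}

We note that all prisoners other than the leader run the same program, and that each prisoner needs only $O(\log(n+r))$ bits of memory.

\subsection{Arbitrary Initial Configurations} \label{sub_initial}

Since followers with clock 0 initially react only to state 1, our strategy can be preceded by the initialization step of \cite[Lemma~4]{kk}. We include the short argument for completeness.

\begin{theorem} \label{thm_initial}
For all $n\ge 2$ and $r\ge 2$, there is a three-state winning strategy from every known initial configuration.
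\end{theorem}

\begin{Proof}
Let $r_s$ rooms start in state $s$. Each prisoner other than the leader executes $\Flip(0,2)$ a total of $r_0+1$ times, and then becomes a follower at F1 with clock 0. The leader first executes $\Flip(1,2)$ a total of $r_1$ times. He then executes $\Flip(2,0)$ a total of $r-r_0+(n-1)(r_0+1)$ times, and becomes active with clock 0.

During the leader's first loop, nobody can be the first to become a follower, since this takes $r_0+1$ rooms in state 0 and no 0 has been written. Hence, only the leader touches state 1, and his first loop ends with no room in that state.

Suppose that the others have made $j$ flips by then. There are $\ell=r_0-j$ rooms in state 0, and the others have $B=(n-1)(r_0+1)-j$ instructions $\Flip(0,2)$ left. The leader's second loop thus has length $r-\ell+B$. A prisoner who becomes a follower waits for state 1, so Lemma~\ref{lem_count} applies with $x=2$ and $y=0$. The system reaches $\cC(0,n-1)$, and the prisoners continue as in Theorem~\ref{thm_three}.
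\end{Proof}

\section{Sending Messages with the Clock} \label{sect_timing}

Lemmas~\ref{lem_sweep} and~\ref{lem_pass} do not require sweeps and passes to alternate. An active prisoner may run any number of sweeps before passing, and his successor learns the resulting clock value exactly. The clock is therefore a noiseless timing channel. If the sender inherits the value $Z$ and runs $V\ge 1$ sweeps, the receiver observes $T=Z+V$.

The sender knows $Z$ and the receiver does not. To remove it, we use the modulo encoding of \cite{toyu}, in which the sender waits until the output reaches a prescribed residue. Here we let the modulus depend on the message, so that no bound on the message is needed. To send an integer $u\ge 0$, the active prisoner chooses
\begin{align} \label{eqn_encoding}
V=\big((2^u-Z-1) \bmod 2^{u+1}\big)+1.
\end{align}
Then $V\ge 1$ and $T\equiv 2^u \pmod{2^{u+1}}$. The receiver recovers $u$ as the exponent of 2 in $T$. By fixing an enumeration, we may regard any finite list of integers and strings as such a message.

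\begin{theorem} \label{thm_relay}
Suppose that each prisoner holds a private finite string, and that only the leader knows $n\ge 2$ and $r\ge 2$. There is a three-state winning strategy from the uniform configuration in which all other prisoners run one program that depends on neither $n$ nor $r$, and in which the declaring prisoner learns all $n$ strings.
\end{theorem}

\begin{Proof}
The instructions F1 and F2 involve neither $n$ nor $r$. We arrange that each newly active prisoner knows a triple $(r,m,L)$, where $m$ is the number of followers and $L$ lists the strings of the retired prisoners in order of retirement. The leader starts in $\cC(0,n-1)$ with $m=n-1$ and an empty list.

An active prisoner appends his own string to $L$, and obtains a list $L'$. If $m\ge 1$, he takes $u$ to be the message $(r,m-1,L')$, runs $\Sweep(m)$ the number of times given by (\ref{eqn_encoding}), and runs $\Pass$. By Lemma~\ref{lem_sweep}, he visits every room and the system reaches $\cC(T,m)$. By Lemma~\ref{lem_pass}, it then reaches $\cC(T,m-1)$, and the successor decodes his own triple from $T$.

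If $m=0$, the active prisoner runs $\Sweep(0)$ once and declares. Every prisoner has then completed at least one sweep, and $L'$ contains all $n$ strings.
\end{Proof}

The knowledge assumed in Theorem~\ref{thm_relay} cannot be removed altogether. If nobody knew $r$, or nobody knew $n$, a finite run ending in a declaration could also occur with an additional unvisited room or an additional idle prisoner.

\section{Extension to Symmetric Strategies} \label{sect_symmetric}

In this section, no leader is designated, and all prisoners know $n$ and $r$. By (K2), we may assume that $\gcd(n,r)=1$. We use four states, which we name $\star$, $0$, $1$ and $2$, where $\star$ is the initial state of every room. Our goal is to reach $\cC(0,n-1)$, after which the strategies of the previous sections apply.

\subsection{Electing a Leader} \label{sub_election}

Since $n$ and $r$ are coprime, there are positive integers $\alpha$ and $\beta$ with
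\begin{align} \label{eqn_bezout}
\alpha r-\beta n=-1.
\end{align}
We interpret (\ref{eqn_bezout}) as a budget. Each room in state $\star$ is worth $\alpha$ coins, and each prisoner owes $\beta$ coins. If all surplus coins are handed on, exactly one prisoner remains in debt. He cannot detect this from the coins alone, so each prisoner also holds a vote, which he gives away once his debt is paid. A room in state 2 carries a coin, a room in state 1 carries a vote, and a room in state 0 is empty.

B\'ezout coefficients are also used for election in \cite{irt}, in a model where a process chooses the register that it accesses. Gathering one token from every process is the principle of the wakeup protocol in \cite{fmrt}.

Each prisoner keeps a balance $b$, a number of votes $v$, and a count $f$ of the rooms he has found in state $\star$. Initially, $(b,v,f)=(-\beta,1,0)$. On entering a room, he applies the rule in Table~\ref{table_rules} whose conditions hold, if there is one. At most one rule applies. He stops following these rules in two cases:
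\begin{itemize}
\item as soon as $(b,v)=(-1,n)$, he becomes the \emph{leader};
\item as soon as $(b,v,f)=(0,0,r+1)$, he becomes a follower at F1 with clock 0.
\end{itemize}

\begin{table}[t]
\centering
\begin{tabular}{|c||c|c|c|l|}
\hline
Rule & State seen & Condition & State written & Update \\ \hline\hline
E1 & $\star$ & $f\le r$ & $0$ & $b\leftarrow b+\alpha$, \ $f\leftarrow f+1$ \\ \hline
E2 & $2$ & $b<0$ & $0$ & $b\leftarrow b+1$ \\ \hline
E3 & $1$ & $b<0$ & $0$ & $v\leftarrow v+1$ \\ \hline
E4 & $0$ & $b>0$ & $2$ & $b\leftarrow b-1$ \\ \hline
E5 & $0$ & $b=0$, \ $v>0$ & $1$ & $v\leftarrow v-1$ \\ \hline
\end{tabular}
\caption{Election rules followed by every prisoner.}
\label{table_rules}
\end{table}

\begin{lemma} \label{lem_election}
Under every valid schedule, some prisoner becomes the leader. At the first moment when this happens, every room is in state 0, every other prisoner has $b=v=0$ and is still following the election rules, and the counts $f$ of all prisoners sum to $r$.
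\end{lemma}

\begin{Proof}
Let $c_s$ be the number of rooms in state $s$, and let $(b_i,v_i,f_i)$ be the variables of prisoner $i$. Until a leader appears, nobody writes $\star$, and so
\begin{align} \label{eqn_fresh}
\sum_i f_i+c_\star=r.
\end{align}
Hence, the condition of E1 always holds in this period, and nobody becomes a follower. By (\ref{eqn_bezout}), the identities
\begin{align}
\sum_i b_i+\alpha c_\star+c_2&=-1, \label{eqn_coins}\\
\sum_i v_i+c_1&=n \label{eqn_votes}
\end{align}
hold initially, and each of the five rules preserves them. Call a prisoner a \emph{debtor} if his balance is negative. By (\ref{eqn_coins}), there is always at least one debtor. A prisoner who is not a debtor never becomes one again, since only E4 lowers a balance and it requires $b>0$.

Suppose that no leader ever appears. We first show that there are finitely many flips. Rule E1 is applied at most $r$ times. The quantity $\sum_i\max(b_i,0)$ starts at zero, increases only under E1 and then by at most $\alpha$, and decreases by one under E4. Thus, E4 is applied at most $\alpha r$ times. A prisoner who applies E5 is not a debtor and never collects another vote, so by (\ref{eqn_votes}) he applies E5 at most $n$ times. Finally, each application of E2 or E3 removes a coin or a vote written by E4 or E5.

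After the last flip, no flip is enabled. By E1, we have $c_\star=0$. Since a debtor exists, E2 and E3 give $c_1=c_2=0$. Every room is therefore in state 0. By E4, no balance is positive, so (\ref{eqn_coins}) shows that one prisoner has $b=-1$ and all others have $b=0$. By E5, the others have no votes, and (\ref{eqn_votes}) shows that the debtor has $v=n$. He would then have become the leader, which is a contradiction.

Now consider the first moment at which some prisoner has $(b,v)=(-1,n)$. By (\ref{eqn_votes}), we have $c_1=0$, and every other prisoner has $v=0$. Each of them has therefore applied E5, and has a nonnegative balance. By (\ref{eqn_coins}), these balances, $\alpha c_\star$ and $c_2$ sum to zero, so all of them are zero. The claim on the counts follows from (\ref{eqn_fresh}).
\end{Proof}

\subsection{Starting the Clock} \label{sub_start}

The leader knows that the election is over, but the others do not. They are waiting for rooms in state $\star$, of which at most $r$ can be found during the election. The leader releases them by supplying enough further such rooms to bring every count to $r+1$. With $f$ denoting his own count, he computes
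\begin{align} \label{eqn_rounds}
R=(n-1)(r+1)-(r-f)
\end{align}
and runs $R$ rounds. In each round, he executes $\Flip(0,\star)$ once and then $\Flip(2,0)$ a total of $\alpha$ times. After the last round, he becomes active with clock 0.

\begin{lemma} \label{lem_start}
Under every valid schedule, the leader completes all $R$ rounds, and the system is then in $\cC(0,n-1)$.
\end{lemma}

\begin{Proof}
We claim that before each round, and after the last one, the following hold:
\begin{itemize}
\item every room is in state 0;
\item every prisoner other than the leader has $b=v=0$;
\item those among them with count $r+1$ are at F1 with clock 0, and the rest follow the election rules;
\item the number of remaining rounds is $\sum_i(r+1-f_i)$, where $i$ ranges over these $n-1$ prisoners.
\end{itemize}
Before the first round, this follows from Lemma~\ref{lem_election} and (\ref{eqn_rounds}).

Suppose that the claim holds and that a round remains. The only enabled flip is that of the leader writing $\star$. Some other prisoner has a count of at most $r$, so one such prisoner $P$ takes this room by E1. His count increases by one, and his balance becomes $\alpha$.

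Nobody who follows the election rules is a debtor or has a vote. Hence, no second leader appears, state 1 is never written, and the followers make no flip. The only possible flips in the rest of the round are the $\alpha$ flips of $P$ from 0 to 2 and the $\alpha$ flips of the leader from 2 to 0. Until the leader has made all of his, either some room is in state 2 and he can flip, or all rooms are in state 0 and $P$ still has a coin to write. The round therefore ends, with every room in state 0 and the balance of $P$ back at zero. If the count of $P$ is now $r+1$, he has become a follower. This restores the claim.

After the last round, all $n-1$ counts are equal to $r+1$, which gives $\cC(0,n-1)$.
\end{Proof}

Combining the two lemmas with the three-state strategy, we obtain the following theorem.

\begin{theorem} \label{thm_symmetric}
Let $n\ge 2$ and $r\ge 2$. If $\gcd(n,r)>1$, then $q^*_{sym}(n,r)=\infty$. If $\gcd(n,r)=1$, then
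\begin{align}
3\le q^*_{sym}(n,r)\le 4.
\end{align}
In particular, in the coprime case, the minimum number of binary switches per room for a symmetric winning strategy is exactly two.
\end{theorem}

\begin{Proof}
The first statement is (K2), and the lower bound follows from (K1). For the upper bound, every prisoner starts with the election rules. By Lemmas~\ref{lem_election} and~\ref{lem_start}, the system reaches $\cC(0,n-1)$. The prisoners then run the strategy of Theorem~\ref{thm_three} on the states $0$, $1$ and $2$. The role of each prisoner is determined by what he has seen, so the combined strategy is symmetric.
\end{Proof}

\subsection{Exchanging Inputs Among All Prisoners} \label{sub_gossip}

State $\star$ is not used once the clock has started. It is therefore available for recalling the retired prisoners and for marking the end of a message. This gives a stronger conclusion with the same four states.

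\begin{theorem} \label{thm_gossip}
Let $n\ge 2$ and $r\ge 2$ be coprime, and let each prisoner hold a private finite string. There is a symmetric four-state winning strategy under which every prisoner declares, and outputs a common list of all $n$ strings together with his own position in it. The positions of different prisoners are distinct.
\end{theorem}

\begin{Proof}
The prisoners reach $\cC(0,n-1)$ as above and run the strategy of Theorem~\ref{thm_relay}. Each of them learns his position when he becomes active. A prisoner who retires now executes $\Flip(\star,0)$ once, and then becomes a follower again, at F1 with clock 0. Since $\star$ is absent, this does not affect the run until the last active prisoner $P$ has finished his sweep. At that moment, $P$ knows the list, and every prisoner has visited every room.

All rooms are now in a common state known to $P$. If it is not 0, he flips all $r$ rooms to 0. He then executes $\Flip(0,\star)$ a total of $r+n-1$ times. A recalled follower waits for state 1, so Lemma~\ref{lem_count} applies with $x=0$, $y=\star$, $\ell=0$ and $B=n-1$. Thus, $P$ finishes with all $n-1$ prisoners recalled and all rooms in state $\star$. He executes $\Flip(\star,0)$ a total of $r$ times and resets his clock, which gives $\cC(0,n-1)$.

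Let $u\ge 0$ be the integer that represents the list. Prisoner $P$ runs $\Sweep(n-1)$ a total of $u+1$ times, flips one room to $\star$, outputs the list, and declares. A recalled follower who has a positive clock $t$ and sees state $\star$ outputs the list represented by $t-1$ and declares, leaving the room unchanged.

No room is in state $\star$ during these sweeps. By Lemma~\ref{lem_sweep}, every follower has clock $u+1$ when the final $\star$ is written. No flip occurs afterwards, so every follower eventually sees that room and outputs the correct list.
\end{Proof}

We remark that Theorem~\ref{thm_gossip} also applies to the fully anonymous shared memory model of \cite{rt}, where each process addresses the registers through a private numbering. If all processes participate, none fails, and each cycles through its numbering, the resulting schedule is valid. Hence, for coprime $n$ and $r$, two-bit read-modify-write registers suffice for leader election, naming and consensus in that setting.

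\section{Example and Comparison} \label{sect_example}

In this section, we illustrate the three-state strategy, and compare our bounds with the earlier ones.

Table~\ref{table_example} shows the strategy of Theorem~\ref{thm_three} for $n=5$ and $r=3$, the smallest case left open in \cite{hrw}. The warden determines the order of the flips within each sweep and the order in which the followers become active, but none of the entries in the table. The five sweeps contain 55 flips and the four passes contain 16, in agreement with the total of 71 given by the theorem.

\begin{table}[t]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
Clock & Followers & Rooms before & Active flips & Follower flips & Rooms after & Marker & Token \\ \hline\hline
0 & 4 & 000 & 11 & 8 & 111 & 0 & 2 \\ \hline
1 & 3 & 111 & 9 & 6 & 222 & 1 & 0 \\ \hline
2 & 2 & 222 & 7 & 4 & 000 & 2 & 1 \\ \hline
3 & 1 & 000 & 5 & 2 & 111 & 0 & 2 \\ \hline
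4 & 0 & 111 & 3 & 0 & 222 & -- & -- \\ \hline
\end{tabular}
\caption{The five sweeps for $n=5$ and $r=3$, and the states used in the pass after each sweep.}
\label{table_example}
\end{table}

Table~\ref{table_compare} summarizes the number of states required from the uniform configuration. For general strategies, the value is now known for all parameters. For symmetric strategies, the upper bound no longer depends on $n$ or $r$, and is within one state of the lower bound.

\begin{table}[t]
\centering
\begin{tabular}{|l|l||c|c|}
\hline
Strategies & Parameters ($n,r\ge 2$) & Known from \cite{kk,hrw} & This paper \\ \hline\hline
General & $r=2$, or $n\le 4$, or $n=5$ and $r\neq 3$ & 3 & 3 \\ \hline
General & all other $n$ and $r$ & 3 or 4 & 3 \\ \hline
Symmetric & $\gcd(n,r)=1$, \ $r>n$ & between 3 and $2n+4$ & 3 or 4 \\ \hline
Symmetric & $\gcd(n,r)=1$, \ $n>r$ & between 3 and a function of $r$ & 3 or 4 \\ \hline
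\end{tabular}
\caption{Minimum number of states per room.}
\label{table_compare}
\end{table}

\section{Conclusion} \label{sect_conclusion}

We have answered the question of Kane and Kominers by showing that three states per room suffice for any number of prisoners and rooms. This is optimal as soon as there are at least two of each. The strategy stores the number of finished prisoners in a clock shared by the waiting prisoners, and uses the interval between two acknowledgments to pass control without a fourth state. The same clock carries arbitrary messages, so that the parameters need to be known to only one prisoner. For symmetric strategies, we have shown that four states suffice whenever any number of states does, and that they allow all prisoners to exchange their inputs. This determines the number of binary switches in the symmetric case. We have not determined whether three states can also suffice for symmetric strategies for every coprime pair, and this question remains open.

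\end{document}
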